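\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}
\title{Exact Bounds on the Magnetic Response of\\ Heavy Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\large\bf Synopsis}
\end{center}
{\footnotesize\noindent
Neutron scattering from CeNiSn suggested that a magnetic field can turn a
Kondo insulator into a metal while its RKKY interactions stay shielded. We
prove that this cannot happen in the half-filled, particle-hole symmetric
Anderson and Kondo lattices, at any coupling, field or dimension. The main
result is a sharp inequality: the staggered susceptibility transverse to the
field is at least $\int N(\omega)\tanh(\omega/2T)\,d\omega/\omega$, where $N$
is the exact interacting density of states. The proof needs neither
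quasiparticles nor translation invariance, so it covers non-Fermi liquids and
disordered lattices. A version in a finite staggered field holds without
particle-hole symmetry. We also show that an arbitrarily weak collective
exchange field excludes a metallic ground state, and that a
{\bf Q}-independent static susceptibility forces the whole spectrum to be
{\bf Q}-independent.\par}

\vspace{0.5cm}
\tableofcontents

\section{Introduction}
\subsection{Overview}
In their review of neutron scattering from heavy fermion compounds, Mason and
Aeppli (1996) drew two conclusions from the Kondo insulator CeNiSn. The first
is that its RKKY interactions are `shielded': $\chi''({\bf Q},\omega)$ varies
strongly with {\bf Q} but the static response $\chi'({\bf Q})$ hardly varies,
contrary to band theory (Mason et al, 1992). The second is that doping and a
magnetic field are different routes to a metal, since only doping removes the
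shielding (see also Schr\"oder et al, 1996). Shielding has been discussed by
Varma (1994) and reviewed by Coleman (2007). The question addressed here is
whether correlations, treated exactly, can produce this behaviour in the
standard models of a Kondo insulator.

Most previous work on the field route is numerical or approximate. A
calculation restricted to the paramagnetic state gives a metal (Saso and Itoh,
1996). Studies of the symmetric models instead find an insulator at all fields
in one dimension (Carruzzo and Yu, 1996) and transverse antiferromagnetism in
higher dimensions (Beach et al, 2004, Milat et al, 2004, Ohashi et al, 2004).
The closest general result is that of Grossman and Berg (2023). They showed by
a renormalisation group argument that the known models without a Monte Carlo
sign problem have no stable Fermi liquid ground state. They explicitly left
open non-Fermi liquids, and anticipated an extension to quenched disorder.

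The rigorous results at half filling include bounds on charge response (Kubo
and Kishi, 1990), sign rules for equal-time spin correlations (Shen et al,
1994, Yanagisawa and Shimoi, 1995) and an inequality between spin and charge
gaps (Tian, 1998), all descended from Lieb (1989). For the Hubbard model a
charge gap at strong coupling (Grover, 2026) and the absence of
superconductivity (Fauseweh, 2026) have recently been proved. None of these
gives the size of the magnetic response in a metal.

The present paper supplies such a bound, Eq.~(\ref{main}). It shows that the
nesting logarithm of band theory survives interactions of any strength, with
its full coefficient, once the band density of states is replaced by the exact
one. No new measurements are reported.

\subsection{Anderson and Kondo Lattices}
We set $\hbar=k_B=1$ and $\beta=1/T$. Consider $n$ orbitals $i$, of f or
conduction character, with positions ${\bf r}_i$, spinors
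$c_i=(c_{i\uparrow},c_{i\downarrow})$ and sublattice signs $\eta_i=\pm1$. To a
Hermitian $n\times n$ matrix $A$ we associate the operator
\begin{equation}
\hat A=\sum_{\eta_i\ne\eta_j}A_{ij}\,c_i^\dagger c_j
      +\sum_{\eta_i=\eta_j}A_{ij}\,c_i^\dagger\sigma^z c_j .
\label{sym}
\end{equation}
With $M_i=c_i^\dagger\sigma^xc_i$, the Hamiltonian is
\begin{equation}
H=\hat K-\frac12\sum_a\hat A_a^2+\hat\Lambda-b\sum_i\eta_iM_i ,
\label{ham}
\end{equation}
and thermal averages are taken over all electron numbers.

The operator $\hat K$ has the form (\ref{sym}). It contains the hopping and
hybridisation between sublattices, and a magnetic field of any strength along
$z$, with arbitrary $g$-factors and Peierls phases. The finitely many
$\hat A_a$ also have the form (\ref{sym}) and generate the interactions. The
choice $\hat A_a=\sqrt{U_i}\,c_i^\dagger\sigma^zc_i$ gives, up to a constant,
the repulsion $U_i(n_{i\uparrow}-\frac12)(n_{i\downarrow}-\frac12)$ of the
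Anderson and Hubbard models.

For $\eta_i\neq\eta_j$, the choice
$\hat A_a=\sqrt{J/2}\,(c_i^\dagger c_j+c_j^\dagger c_i)$ gives
$J({\bf S}_i\cdot{\bf S}_j-\frac14)$ whenever $j$ is singly occupied (Assaad,
1999). If there is no hopping to $j$, the parity of its occupation is
conserved and $U_j\to\infty$ selects single occupancy. All the bounds below
are independent of $U_j$ and pass to this limit at fixed $n$. They therefore
hold for the Kondo lattice, with or without antiferromagnetic exchange between
spins on opposite sublattices.

The term $\hat\Lambda$ is any other Hermitian, number-conserving one-body
operator, such as a chemical potential, a shift of the f level or hopping
within a sublattice. We write $\lambda$ for the operator norm of its
$2n\times2n$ matrix. When $\lambda\ne0$ we require all matrices in (\ref{ham})
to be real. We call the model {\it symmetric} when $\lambda=0$; it is then at
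half filling. Finally, $b$ is a staggered field perpendicular to $z$. None of
the couplings need be periodic.

\subsection{Neutron Scattering Cross Section}
Neutrons couple to the two components of magnetisation perpendicular to
{\bf Q}. One of these can always be chosen perpendicular to the applied field
as well, so the transverse response contributes in every scattering geometry.
For the symmetric model at $b=0$, which is invariant under spin rotations
about $z$, this response is described by
\begin{equation}
\chi_{ij}=\int_0^\beta\langle M_i(\tau)M_j\rangle\,d\tau,\qquad
\chi_{\rm st}({\bf q})=\frac1n\sum_{ij}\eta_i\eta_j\chi_{ij}
\cos{\bf q}\cdot{\bf r}_{ij}.
\end{equation}
Here $O(\tau)=e^{\tau H}Oe^{-\tau H}$ and ${\bf r}_{ij}={\bf r}_i-{\bf r}_j$.
The staggered susceptibility is $\chi_{\rm st}(0)$.

The scattering is usually dominated by the f electrons. When we discuss these
separately we assume a periodic crystal whose $n_f$ f sites form a Bravais
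lattice, with $\eta_i=e^{i{\bf Q}_0\cdot{\bf r}_i}$ on those sites. The f
spectrum is then related to the imaginary time correlations by
\begin{align}
C({\bf Q},\tau)&=\frac1{n_f}\sum_{i,j\in f}\langle M_i(\tau)M_j\rangle
\cos{\bf Q}\cdot{\bf r}_{ij}\nonumber\\
&=\int_0^\infty\frac{d\omega}{\pi}\,\chi''({\bf Q},\omega)\,
\frac{\cosh\omega(\beta/2-\tau)}{\sinh(\beta\omega/2)},
\label{laplace}
\end{align}
and $\chi'({\bf Q})=\int_0^\beta C({\bf Q},\tau)\,d\tau$ is the quantity
obtained from the data by a Kramers-Kronig transform. The zone averages of
these functions, which are the $i=j$ terms, are denoted $C_{\rm loc}(\tau)$
and $\chi'_{\rm loc}$.

We compare the magnetic response with the exact local density of states
$N_i(\omega)\ge0$, as measured by tunnelling or photoemission. It is defined by
\begin{equation}
\frac12\sum_\sigma\langle c_{i\sigma}(\tau)c_{i\sigma}^\dagger\rangle
=\int N_i(\omega)\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}\,d\omega .
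\label{dos}
\end{equation}
The integral of (\ref{dos}) over $0<\tau<\beta$ is
\begin{equation}
L_i=\int N_i(\omega)\,\frac{\tanh(\omega/2T)}{\omega}\,d\omega .
\end{equation}
We write $N$ and $L$ for the averages over all orbitals.

\section{Antiferromagnetism and the Density of States}
\subsection{The Staggered Moment}
The following statements hold for every finite lattice (\ref{ham}) and every
$T>0$.

\medskip\noindent
(i) {\it If $b>\lambda$, the staggered moment $m_i=\eta_i\langle M_i\rangle$
of each orbital satisfies}
\begin{equation}
m_i\ \ge\ (b-\lambda)\int N_i(\omega)\,
\frac{\tanh(\omega/2T)}{\omega}\,d\omega ,
\label{main}
\end{equation}
{\it where $N_i$ is evaluated in the field $b$.}

\medskip\noindent
(ii) {\it In the symmetric model at $b=0$,}
\begin{equation}
\sum_j\eta_i\eta_j\chi_{ij}\ge L_i ,\qquad\mbox{\it and hence}\qquad
\chi_{\rm st}(0)\ge L .
\label{lin}
\end{equation}

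\medskip\noindent
(iii) {\it If $b>\lambda$, the lowest energy $E(\nu)$ with $n+\nu$ electrons
satisfies}
\begin{equation}
E(\nu)\ge E(0)+(b-\lambda)|\nu| .
\label{gap}
\end{equation}

Statement (ii) follows from (i). On a finite lattice $m_i$ and $L_i$ are
analytic in $b$, with $m_i=0$ and
$\partial m_i/\partial b=\sum_j\eta_i\eta_j\chi_{ij}$ at $b=0$.

To prove (i) and (iii), put $d_{i\uparrow}=c_{i\uparrow}$ and
$d_{i\downarrow}=\eta_ic_{i\downarrow}$. Then
\begin{equation}
\hat A=d^\dagger(A\sigma^z)d,\qquad \eta_iM_i=d_i^\dagger\sigma^xd_i,\qquad
\hat\Lambda=d^\dagger\Lambda d,
\end{equation}
where $\Lambda$ has norm $\lambda$. For free electrons with $\lambda=0$ the
one-body Hamiltonian $K\sigma^z-b\sigma^x$ has square $R^2=K^2+b^2$, so
\[
m_i=b\,[R^{-1}\tanh(\beta R/2)]_{ii}=bL_i .
\]
Thus (\ref{main}) and (\ref{lin}) are equalities in that case, and their
coefficient cannot be increased. This free identity is the magnetic
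counterpart of the theorem of Anderson (1959) on dirty superconductors.

The proof uses the auxiliary fields of Blankenbecler et al (1981). The idea of
deriving inequalities from a positive fermion determinant is due to Weingarten
(1983) and Vafa and Witten (1984), and (iii) is an adaptation of the latter's
mass bound. The positivity needed here is of the type found by Wei et al
(2016) and Wei (2017); we include a short proof. The step which we believe to
be new is the use of the composition law (\ref{comp}) to bring in the exact
density of states.

\subsection{Auxiliary Fields}
Divide the imaginary time circle into equal intervals of length $\epsilon$,
and displace the grid by a random offset uniform in $[0,\epsilon)$. On each
interval choose independent variables $\phi_a$, uniform in
$[-\sqrt3,\sqrt3]$, and define
\begin{equation}
h(\tau)=\Big(K+\epsilon^{-1/2}\sum_a\phi_a(\tau)A_a\Big)\sigma^z
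+\Lambda-b\sigma^x .
\end{equation}
This matrix is Hermitian, and its distribution is invariant under translations
of $\tau$.

The average over one interval is
${\sf E}\,e^{-\epsilon d^\dagger hd}=1-\epsilon H+O(\epsilon^2)$. In a
two-time correlation function at most two intervals are cut by operators, and
each piece contributes a factor $1+O(\epsilon^{1/2})$. The averaged traces of
the time-dependent free problem therefore converge to those of $H$ as
$\epsilon\to0$, uniformly in the time arguments. Below, `lim' denotes this
limit.

Let $B(\tau)$ solve $dB/d\tau=-hB$ with $B(0)=1$. The partition function in a
given field is $w=\det(1+B(\beta))$. If $w\ne0$, put $g=(1+B(\beta))^{-1}$.
Wick's theorem then holds, with the time-ordered propagator
\begin{equation}
G(\tau,\tau')=
\begin{cases}
B(\tau)\,g\,B(\tau')^{-1}, & \tau>\tau',\\
-B(\tau)(1-g)B(\tau')^{-1}, & \tau<\tau'.
\end{cases}
\label{green}
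\end{equation}
We write $G_{ij}$ for its $2\times2$ spin blocks and
$\|G_{ij}\|^2=\tr (G_{ij})^\dagger G_{ij}$. Thermal averages are limits of the
weighted averages $\av{F}={\sf E}[wF]/{\sf E}[w]$.

Suppose that $\delta=b-\lambda>0$. Since $\sigma^x$ and $\sigma^z$
anticommute,
\begin{equation}
-(h\sigma^x+\sigma^xh)=2b-(\Lambda\sigma^x+\sigma^x\Lambda)\ge2\delta
\label{anti}
\end{equation}
as a matrix inequality, whatever the fields $\phi_a$.

Let $B(\beta)\psi=\zeta\psi$ with $\psi\ne0$, and put
$y(\tau)=\psi^\dagger B(\tau)^\dagger\sigma^xB(\tau)\psi$. By (\ref{anti}),
\begin{equation}
\frac{dy}{d\tau}\ge2\delta\,|B(\tau)\psi|^2\ge2\delta|y|,\qquad
y(\beta)=|\zeta|^2y(0).
\end{equation}
As $y$ is strictly increasing, $y(0)$ cannot vanish, and $y$ keeps one sign on
$[0,\beta]$. Integrating for each sign gives
\begin{equation}
|\zeta|\ge e^{\beta\delta}\qquad\mbox{or}\qquad|\zeta|\le e^{-\beta\delta}.
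\label{ring}
\end{equation}
In particular $w\ne0$.

The weight $w$ is also real. This is evident for real matrices. If instead
$\Lambda=0$, then $\sigma^yh\sigma^y=-h$ and $h$ is traceless, so that
\begin{equation}
\sigma^yB(\tau)\sigma^y=(B(\tau)^\dagger)^{-1},\qquad\det B(\tau)=1,
\label{sy}
\end{equation}
which gives $w=w^*$.

Now scale every term of $h$ except $-b\sigma^x$ continuously to zero. Reality
and (\ref{ring}) hold throughout, and at the end
$B(\beta)=e^{\beta b\sigma^x}$. It follows that $w>0$, and that exactly $n$
eigenvalues of $B(\beta)$ lie outside the unit circle. Thus $\av{\cdot}$ is a
probability average.

The weight is unchanged by a translation of time, and $G$ is the antiperiodic
Green function of $\partial_\tau+h$. Consequently
$\av{\|G_{ij}(\tau,\tau')\|^2}$ depends only on $\tau-\tau'$ modulo $\beta$.

\subsection{Derivation of the Bounds}
Fix an orbital $i$ and define, for $0<\tau<\beta$,
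\begin{equation}
p(\tau)=\sum_j\av{\|G_{ji}(\tau,0)\|^2},\qquad
\tilde p(\tau)=\sum_j\av{\|G_{ij}(0,\tau)\|^2}.
\end{equation}
We bound the integral of $p+\tilde p$ above by the moment and below by the
density of states.

The matrix $X(\tau)=G(\tau,0)$ obeys $dX/d\tau=-hX$ and runs from $g$ to
$1-g$. The matrix $Y(\tau)=G(0,\tau)$ obeys $dY/d\tau=Yh$ and runs from
$-(1-g)$ to $-g$. By (\ref{anti}),
\[
\frac{d}{d\tau}(X^\dagger\sigma^xX)\ge2\delta X^\dagger X,\qquad
-\frac{d}{d\tau}(Y\sigma^xY^\dagger)\ge2\delta\,YY^\dagger .
\]
On integration the terms quadratic in $g$ cancel, leaving
\begin{align}
2\delta\int_0^\beta X^\dagger X\,d\tau
 &\le\sigma^x-\sigma^xg-g^\dagger\sigma^x,\\
2\delta\int_0^\beta YY^\dagger d\tau
 &\le\sigma^x-g\sigma^x-\sigma^xg^\dagger .
\end{align}
The trace of the $ii$ block of either right hand side is $2\mu_i$, where
$\mu_i=-{\rm Re}\tr\sigma^xg_{ii}$. This $\mu_i$ is the real part of the
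expectation of $d_i^\dagger\sigma^xd_i$ in the given field, so
$\lim\av{\mu_i}=m_i$. Averaging and adding the two inequalities gives
\begin{equation}
\delta\int_0^\beta(p+\tilde p)\,d\tau\le2\av{\mu_i}.
\label{upper}
\end{equation}

For the lower bound take $0<u<s<v<\beta$. From (\ref{green}),
\[
G(s,u)G(u,0)=B(s)g^2,\qquad G(s,v)G(v,0)=-B(s)(1-g)g .
\]
In every auxiliary field we therefore have the composition law
\begin{equation}
G(s,0)=G(s,u)\,G(u,0)-G(s,v)\,G(v,0).
\label{comp}
\end{equation}
Choose $u=s/2$ and $v=(s+\beta)/2$, the midpoints of the two arcs joining $0$
to $s$. Take the trace of the $ii$ block, use
$|\tr PQ|\le\frac12(\|P\|^2+\|Q\|^2)$ and average. Invariance under time
translation gives
\begin{equation}
\big|\av{\tr G_{ii}(s,0)}\big|\le\frac12\Big[
p\Big(\frac s2\Big)+p\Big(\frac{\beta+s}2\Big)
+\tilde p\Big(\beta-\frac s2\Big)+\tilde p\Big(\frac{\beta-s}2\Big)\Big].
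\end{equation}
As $s$ runs from $0$ to $\beta$, the two arguments of $p$ together cover
$(0,\beta)$ once, with Jacobian 2. The same is true for $\tilde p$. Hence
\begin{equation}
\int_0^\beta\big|\av{\tr G_{ii}(s,0)}\big|\,ds\le
\int_0^\beta(p+\tilde p)\,d\tau .
\label{lower}
\end{equation}
By (\ref{dos}) the left side tends to $2L_i$. Combining (\ref{upper}) and
(\ref{lower}) gives $\delta L_i\le m_i$, which proves (i).

For (iii), let $\hat\nu$ be the electron number minus $n$, and take
$|\theta|\le\beta\delta$. Then
\[
{\rm Tr}\,e^{-\beta H+\theta\hat\nu}
=\lim\,{\sf E}\big[e^{-n\theta}\det(1+e^\theta B(\beta))\big].
\]
Equation (\ref{ring}) and the count of eigenvalues give
\begin{align}
\frac{e^{-n\theta}|\det(1+e^\theta B(\beta))|}{w}
&=\prod_{|\zeta|>1}\left|\frac{1+e^{-\theta}/\zeta}{1+1/\zeta}\right|
\prod_{|\zeta|<1}\left|\frac{1+e^{\theta}\zeta}{1+\zeta}\right|\nonumber\\
&\le\left(\frac{2}{1-e^{-\beta\delta}}\right)^{2n}.
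\end{align}
The ratio ${\rm Tr}\,e^{-\beta(H\mp\delta\hat\nu)}/{\rm Tr}\,e^{-\beta H}$
therefore stays bounded as $\beta\to\infty$. This requires
$E(\nu)-\delta|\nu|\ge\min_{\nu'}E(\nu')$ for every $\nu$. The minimum must
then lie at $\nu'=0$, which proves (iii).

\section{Semiconductors and Metals}
From here on the model is symmetric, and $b=0$ unless stated otherwise. The
uniform field remains arbitrary.

\subsection{Shielded RKKY Interactions}
Two further inequalities limit shielding, in the insulator as well as in the
metal.

\medskip\noindent
(i) {\it The modulation of the static f response bounds that of the whole
spectrum. For every {\bf Q},}
\begin{equation}
\int_0^\beta\big|C({\bf Q},\tau)-C_{\rm loc}(\tau)\big|\,d\tau\le
\chi'({\bf Q}_0)-\chi'_{\rm loc}.
\label{shield}
\end{equation}

\medskip\noindent
(ii) {\it Suppose the matrices are real. Let $\rho_i=c_i^\dagger c_i-1$, and
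let
$\chi_c({\bf q})=n^{-1}\sum_{ij}\cos{\bf q}\cdot{\bf r}_{ij}
\int_0^\beta\langle\rho_i(\tau)\rho_j\rangle d\tau$
be the charge susceptibility. Then}
\begin{equation}
|\chi_c({\bf q})-\chi_c(0)|\le\chi_{\rm st}(0)-\chi_{\rm st}({\bf q}).
\label{charge}
\end{equation}

To derive these, note that $w\ge0$ at $b=0$ by continuity. For each offset of
the grid, $w$ is analytic in the $\phi_a$ and positive at $\phi=0$, so it
vanishes only on a set of measure zero. The propagator is now diagonal in
spin, and (\ref{sy}) gives
\begin{equation}
\sigma^yg\sigma^y=1-g^\dagger,\qquad
G_{ji}(0,\tau)=-\sigma^y\,[G_{ij}(\tau,0)]^\dagger\sigma^y .
\label{adj}
\end{equation}
For a spin matrix $O$, the connected Wick contraction of $d_i^\dagger Od_i$
with $d_j^\dagger Od_j$ is $-\tr[OG_{ij}(\tau,0)OG_{ji}(0,\tau)]$. For
$O=\sigma^y$ the disconnected term vanishes. The $x$ and $y$ spin correlations
are equal by rotational symmetry, so
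\begin{equation}
\eta_i\eta_j\langle M_i(\tau)M_j\rangle=\lim\av{\|G_{ij}(\tau,0)\|^2}\ge0 .
\label{sign}
\end{equation}
This is the imaginary time form of the known sign rule. Applying the triangle
inequality to the terms $i\ne j$ of (\ref{laplace}) now gives (\ref{shield}).

For $O=1$ and real matrices, (\ref{adj}) gives $\tr g_{ii}=1$. The expectation
of $\rho_i$ thus vanishes in each field, and again only the connected term
remains. By the Cauchy-Schwarz inequality and (\ref{adj}),
\[
|\langle\rho_i(\tau)\rho_j\rangle|\le\eta_i\eta_j\langle M_i(\tau)M_j\rangle .
\]
Multiplying by $1-\cos{\bf q}\cdot{\bf r}_{ij}$, summing and integrating gives
(\ref{charge}).

If $\chi'({\bf Q})$ is independent of {\bf Q}, the right side of
(\ref{shield}) is zero. The transform (\ref{laplace}) is one-to-one, so
$\chi''({\bf Q},\omega)$ is then independent of {\bf Q} at every energy.

Approximate shielding is also limited. Suppose that at $T=0$ the spectra at two
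wavevectors are single lines at $\omega_1$ and $2\omega_1$, with a common
static susceptibility $\chi'$. The integral of $|C_1-C_2|$ is
\[
\chi'\int_0^\infty\big|\omega_1e^{-\omega_1\tau}
-2\omega_1e^{-2\omega_1\tau}\big|\,d\tau=\chi'/2 ,
\]
so (\ref{shield}) requires $\chi'({\bf Q}_0)-\chi'_{\rm loc}\ge\chi'/4$.

Equation (\ref{charge}) fixes a minimum range for the magnetic response. If
the ground state is unique it has $\nu=0$, and
$\chi_c(0)=\beta\langle\hat\nu^2\rangle/n$ vanishes as $T\to0$. Then
\begin{equation}
\frac1{2n}\sum_{ij}(\hat{\bf q}\cdot{\bf r}_{ij})^2\,|\chi_{ij}|\ge
\frac{\chi_c({\bf q})}{q^2}.
\end{equation}
At long wavelengths the right side is the electric polarisability per orbital,
in units of $e^2$. It diverges in a compressible state, where the second
moment of the RKKY response must therefore diverge too.

\subsection{Field-Induced Metals and Non-Fermi Liquids}
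Call the system metallic if, in the thermodynamic limit and at all sufficiently
low $T$, $N(\omega)\ge N_0>0$ for $|\omega|\le W$. The states at the Fermi
level may be coherent, incoherent or localised. The kernel defining $L$ is
continuous and vanishes at infinity, so $L$ converges along with $N$. There are
three consequences.

\medskip\noindent
(i) {\it Any metal reached by applying a field has a divergent staggered
susceptibility:}
\begin{equation}
\chi_{\rm st}(0)\ge2N_0\ln(1.13\,W/T).
\label{log}
\end{equation}
This follows from (\ref{lin}), because
$\int_0^xt^{-1}\tanh t\,dt-\ln x$ decreases to $\ln(4e^\gamma/\pi)$, with
$\gamma$ Euler's constant.

A singular density of states gives a stronger divergence. If $N(\omega)$
exceeds a constant times $T^{-\alpha}$ for $T\le|\omega|\le2T$, then so does
$\chi_{\rm st}(0)$.

With one f and one conduction orbital per cell, $\chi_{\rm st}(0)$ is a
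quadratic form of the positive semidefinite $2\times2$ orbital susceptibility
matrix at ${\bf Q}_0$. Neutrons measure the same matrix weighted by the two
form factors. By (\ref{log}) the result cannot stay bounded in two zones where
the ratios of the form factors differ.

\medskip\noindent
(ii) {\it In a heavy Fermi liquid the f response alone diverges.} Let
${\cal G}_{\bf k}(\tau)$ be the exact f propagator for either spin direction.
Jensen's inequality applied to (\ref{sign}), followed by Parseval's identity,
gives
\[
\chi'({\bf Q}_0)\ge\frac1{n_f}\sum_{\bf k}\int_0^\beta
{\cal G}_{\bf k}(\tau)^2\,d\tau .
\]
Suppose the f spectral function has weight at least $z_{\bf k}$ within
$|\omega|\le\Omega_{\bf k}$, where $\Omega_{\bf k}\ge T$. The spectral
representation gives
${\cal G}_{\bf k}(\tau)+{\cal G}_{\bf k}(\beta-\tau)\ge
z_{\bf k}e^{-\Omega_{\bf k}\tau}$. Squaring, integrating and using
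$(1-e^{-2})/8>1/10$, we obtain
\begin{equation}
\chi'({\bf Q}_0)\ge\frac1{10\,n_f}\sum_{\bf k}
\frac{z_{\bf k}^2}{\Omega_{\bf k}} .
\end{equation}
Near the Fermi surface of a heavy Fermi liquid $z_{\bf k}$ is bounded below,
and $\Omega_{\bf k}$ is a fixed multiple of $|E_{\bf k}|+T$, where $E_{\bf k}$
is the quasiparticle energy. The sum then diverges logarithmically.

\medskip\noindent
(iii) {\it An arbitrarily weak collective exchange field excludes the metal at
every applied field.} Let the staggered field be a classical vector {\bf b} in
the $xy$ plane, with energy $nb^2/2I$, in thermal equilibrium with the
electrons. This is the static molecular field of an infinite-range
antiferromagnetic exchange $I>0$. The short-range interactions are still
treated exactly, and rotational symmetry about $z$ is preserved. For every $n$
and $T$, the exact density of states of this model obeys
\begin{equation}
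I\int N(\omega)\,\frac{\tanh(\omega/2T)}{\omega}\,d\omega<1 .
\label{stoner}
\end{equation}

To see this, let $Z(b)={\rm Tr}\,e^{-\beta H}$. The full partition function is
\[
Z_I=\frac{\beta n}{I}\int_0^\infty b\,e^{-\beta nb^2/2I}Z(b)\,db ,
\]
and $N$ is the average, with this weight, of the density of states at fixed
$b$. Equation (\ref{main}) says that $bL(b)Z(b)\le Z'(b)/\beta n$. Since
$Z(b)\le e^{\beta nb}Z(0)$ we may integrate by parts, and
\begin{equation}
IL\le\frac1{Z_I}\int_0^\infty e^{-\beta nb^2/2I}Z'(b)\,db
=1-\frac{Z(0)}{Z_I}<1 .
\end{equation}
The Stoner criterion has thus become an exact constraint, valid whether or not
the system orders. A density of states $N_0$ over $|\omega|\le W$ cannot
persist below $T=1.13\,W\exp[-1/(2IN_0)]$.

\medskip
These results have a counterpart in superconductivity. The substitution
$d_{i\downarrow}\to d_{i\downarrow}^\dagger$ turns the repulsion into an
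attraction, the uniform field into a chemical potential and $m_i$ into the
s-wave pair amplitude. It leaves $L_i$ unchanged, and $K$ becomes an arbitrary
hopping matrix. Equation (\ref{lin}) then states that the pair susceptibility
of the attractive Hubbard model is at least the BCS expression evaluated with
the exact density of states, on any lattice, at any filling and with any
potential disorder. For the Hamiltonians (\ref{ham}), this establishes the
instability discussed by Grossman and Berg (2023) in the two cases they left
open, disordered metals and non-Fermi liquids, provided the density of states
at the Fermi level is non-zero.

\subsection{$\rm{CeNiSn}$}
CeNiSn itself is not a symmetric lattice. It is strongly anisotropic and
retains a few carriers at low temperature, and the field in the experiments
was along the easy axis (Schr\"oder et al, 1996), whereas our bounds concern
the transverse response. The bounds therefore do not contradict the
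measurements. The two gaps quoted by Mason and Aeppli (1996), 2 and 4 meV, have
the ratio used in Section 3.1, but the real spectra have long tails and the
figure $\chi'/4$ is only an illustration.

The results have three further limitations. First, the coefficient in
(\ref{log}) is the tunnelling density of states, which is not enhanced by the
effective mass, so the guaranteed divergence may be weak. Second, away from
particle-hole symmetry (\ref{main}) and (\ref{gap}) apply only for
$b>\lambda$. Some such restriction is necessary, since a lightly doped band
insulator in three dimensions is a metal with a bounded Lindhard function.
Third, for $I=0$ we have proved that a metal must have an infinite staggered
susceptibility at $T=0$, but not that the ground state is always insulating.

In summary, shielding with a {\bf Q}-dependent spectrum, previously known to
conflict with band theory, is impossible in the symmetric Anderson and Kondo
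lattices at any coupling. In these models a field cannot produce a metal with a
bounded antiferromagnetic response. We have not identified the mechanism at
work in CeNiSn, but any account of complete shielding must use something the
models omit, such as particle-hole asymmetry, frustration or spin-orbit
coupling.

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin 20pt\labelwidth 0pt\itemsep 0pt\parsep 0pt
\itemindent -20pt}
\footnotesize
\item Anderson PW, 1959: J. Phys. Chem. Solids {\bf 11} 26
\item Assaad FF, 1999: Phys. Rev. Lett. {\bf 83} 796
\item Beach KSD, Lee PA, and Monthoux P, 2004: Phys. Rev. Lett. {\bf 92}
026401
\item Blankenbecler R, Scalapino DJ, and Sugar RL, 1981: Phys. Rev. D
{\bf 24} 2278
\item Carruzzo HM and Yu CC, 1996: Phys. Rev. B {\bf 53} 15377
\item Coleman P, 2007: {\it Handbook of Magnetism and Advanced Magnetic
Materials}, {\bf 1} (Wiley); arXiv:cond-mat/0612006
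\item Fauseweh B, 2026: arXiv:2612.34872
\item Grossman O and Berg E, 2023: Phys. Rev. Lett. {\bf 131} 056501;
arXiv:2302.11262
\item Grover T, 2026: arXiv:2612.19847
\item Kubo K and Kishi T, 1990: Phys. Rev. B {\bf 41} 4866
\item Lieb EH, 1989: Phys. Rev. Lett. {\bf 62} 1201
\item Mason TE and Aeppli G, 1996: arXiv:cond-mat/9608046
\item Mason TE, Aeppli G, Ramirez AP, Clausen KN, Broholm C, St\"ucheli N,
Bucher E, and Palstra TTM, 1992: Phys. Rev. Lett. {\bf 69} 490
\item Milat I, Assaad F, and Sigrist M, 2004: Eur. Phys. J. B {\bf 38} 571
\item Ohashi T, Koga A, Suga S, and Kawakami N, 2004: Phys. Rev. B {\bf 70}
245104
\item Saso T and Itoh M, 1996: Phys. Rev. B {\bf 53} 6877
\item Schr\"oder A, Aeppli G, Mason TE, Bucher E, Broholm C, and Clausen KN,
1996: arXiv:cond-mat/9611132
\item Shen SQ, Qiu ZM, and Tian GS, 1994: Phys. Rev. Lett. {\bf 72} 1280
\item Tian GS, 1998: Phys. Rev. B {\bf 58} 7612
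\item Vafa C and Witten E, 1984: Nucl. Phys. B {\bf 234} 173
\item Varma CM, 1994: Phys. Rev. B {\bf 50} 9952
\item Wei ZC, 2017: arXiv:1712.09412
\item Wei ZC, Wu C, Li Y, Zhang S, and Xiang T, 2016: Phys. Rev. Lett.
{\bf 116} 250601
\item Weingarten D, 1983: Phys. Rev. Lett. {\bf 51} 1830
\item Yanagisawa T and Shimoi Y, 1995: Phys. Rev. Lett. {\bf 74} 4939
\end{list}
\end{document}
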